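# The integrable heavy tops in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all integrable cases of the motion of a heavy rigid body about a fixed point in ℝⁿ, for every n ≥ 4 and in both standard models. On e(n) they are exactly the analogues of the Euler, Lagrange and Kowalevski tops. On so(n)⋉so(n) they are the free top, Ratiu's two families, the Lagrange bitop of Dragović and Gajić, and two further four-dimensional tops. The mass tensors of these two are proportional to diag(1, 1, 3+2√2, 3+2√2) and diag(1, 1, 1, 5). Every listed system is Liouville integrable with polynomial integrals. No other system is meromorphically integrable, even in the non-Hamiltonian sense.

## 1. The problem and the result

Write $u\wedge v=uv^T-vu^T$, $e_{ij}=e_i\wedge e_j$, and $\langle X,Y\rangle=-\frac12\operatorname{tr}XY$ on $so(n)$. All scalar products are extended complex bilinearly. Let $I$ be a real positive definite symmetric matrix, the mass tensor. Angular momentum and angular velocity are related by $M=I\Omega+\Omega I$.

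The Euler–Poisson equations have two standard $n$-dimensional forms, which coincide for $n=3$. The first describes a body in a uniform field in $\mathbb R^n$ [2]:
$$\dot M=[M,\Omega]+\chi\wedge\Gamma,\qquad \dot\Gamma=-\Omega\Gamma,\qquad \Gamma,\chi\in\mathbb R^n.\tag{E}$$
The second is due to Ratiu [15]:
$$\dot M=[M,\Omega]+[\Gamma,\chi],\qquad \dot\Gamma=[\Gamma,\Omega],\qquad \Gamma,\chi\in so(n).\tag{R}$$
Here $\chi$ is constant. These are Lie–Poisson systems for $e(n)$ and $so(n)\ltimes so(n)$, with Hamiltonian $H=\frac12\langle M,\Omega\rangle+\langle\chi,\Gamma\rangle$. The basic problem is to decide which pairs $(I,\chi)$ are integrable.

### Previous results

For $n=3$ the only integrable cases are those of Euler, Lagrange and Kowalevski. This was proved by Husson [9] for algebraic integrals and by Ziglin [19] for meromorphic ones; see also [11].

For $n\ge4$ the known integrable examples are:

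- the free top [12, 13, 7];
- Belyaev's Lagrange top [2];
- the generalized Kowalevski tops of Reyman and Semenov-Tian-Shansky [16];
- Ratiu's symmetric and Lagrange tops [15, 4];
- the Lagrange bitop [5, 6].

See [8] for a recent account. Dragović and Gajić [5, 6] classified the systems (R) with a Lax pair of the particular form $(\lambda^2C+\lambda M+\Gamma,\ \lambda\chi+\Omega)$. I know of no classification by integrability itself, in either model, for any $n\ge4$.

### The theorem

Let $m$ be the dimension of the phase space and $2d$ the generic rank of the bracket.

**Theorem.** *Let $n\ge4$. For either model, the following are equivalent.*

**(a)** *There are $d$ Poisson commuting polynomial first integrals with generically independent Hamiltonian vector fields.*

**(b)** *Near the origin of the complexified phase space, the vector field is one of $k$ commuting, generically independent meromorphic vector fields that have $m-k$ independent common meromorphic first integrals, for some $k\geq 1$.*

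**(c)** *In a suitable orthonormal basis, $(I,\chi)$ is in the following table, with $a,b>0$ and $r,s\in\mathbb R$.*

| Case | $I$ | $\chi$ |
|---|---|---|
| E1 | arbitrary | $0$ |
| E2 | $\operatorname{diag}(a,\dots,a,b)$ | $re_n$ |
| E3 | $\operatorname{diag}(a\mathbf 1_p,\,3a\mathbf 1_{n-p})$, $2\le p<n$ | $re_1$ |
| R1 | arbitrary | $0$ |
| R2 | $a\mathbf 1_n$ | arbitrary |
| R3 | $\operatorname{diag}(a,a,b,\dots,b)$ | $re_{12}$ |
| R4 ($n=4$) | $\operatorname{diag}(a,a,b,b)$ | $re_{12}+se_{34}$ |
| R5 ($n=4$) | $\operatorname{diag}(a,a,b,b)$, $b=(3+2\sqrt2)a$ | $r(e_{12}-e_{34})+s(e_{14}+e_{23})$ |
| R6 ($n=4$) | $\operatorname{diag}(a,a,a,5a)$ | $r(e_{12}+e_{34})$ |

Condition (b) is integrability in Bogoyavlenskij's broad sense [3, 1]. It follows from Liouville integrability with polynomial, rational or real-analytic integrals on the phase space. Indeed, one may include $H$ among the integrals, take their Hamiltonian fields, and adjoin $m-2d$ independent rational Casimirs. In particular, (a) implies (b).

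The main new statement is (b) ⇒ (c), proved in §§2–6. The implication (c) ⇒ (a) is proved in §§7–8. Cases R5 and R6 appear to be new integrable tops. Case E3 is the one-field specialization of [16]. It lies on singular orbits of that system, so we prove completeness of its integrals.

The theorem concerns integrability on the whole phase space. It does not classify integrability on a single symplectic leaf or invariant submanifold.

## 2. Monodromy and degeneration

A *phase curve* of a polynomial vector field will mean a connected, smooth, locally closed complex algebraic curve along which the field is tangent and nonzero. Call the field **tame** if, along every phase curve, any two monodromy operators of the variational equation have commuting positive powers.

This property of a linear system passes to subsystems and quotient systems. In particular, the restriction of a tame field to an invariant linear subspace is tame.

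We use two published results.

- **Ziglin's lemma** [19]. Given $r$ functionally independent meromorphic germs at the origin, there are $r$ polynomials in them whose lowest homogeneous parts are functionally independent.
- **The Morales–Ramis theorem** [14]. Suppose a holomorphic Hamiltonian system with $r$ degrees of freedom has $r$ commuting meromorphic first integrals near a phase curve, independent at generic points. Then the differential Galois group of the variational equation has an abelian subgroup of finite index. Hence so does its subgroup, the monodromy group.

Fix $I$, and let $V_\chi$ denote the field (E) or (R), now allowing complex $\chi$. Multiplication of $I$ or $\chi$ by a nonzero constant is absorbed by rescaling $M$ and $\Gamma$.

**Lemma 1.** *Assume (b). Let $k:\mathbb C^*\to SO(n,\mathbb C)$ be an algebraic homomorphism whose values commute with $I$. Suppose that $\chi_\varepsilon=\varepsilon^j\,k(\varepsilon)\cdot\chi$ is polynomial in $\varepsilon$. Then $V_{\chi_0}$ is tame. In particular, $V_\chi$ is tame.*

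*Proof.* We use the cotangent lift of Ayoul and Zung [1]. Let $V_i$ and $f_j$ be the fields and integrals in (b). The functions $\langle p,V_i\rangle$ and $f_j$ are $m$ independent commuting integrals of the Hamiltonian $\langle p,V_\chi\rangle$ near the origin of $T^*\mathbb C^m$.

Give $M,\Gamma,p_M,p_\Gamma$ the weights $1,2,2,1$. The Hamiltonian and the canonical bracket are then homogeneous. Ziglin's lemma holds for these weights, as one sees by replacing each coordinate of weight 2 by a square. Lowest-weight parts of commuting germs commute. We therefore obtain $m$ independent commuting *rational* integrals.

For $\varepsilon\ne0$, the map $(M,\Gamma)\mapsto(k(\varepsilon)\cdot M,\ \varepsilon^{-j}k(\varepsilon)\cdot\Gamma)$ carries $V_\chi$ to $V_{\chi_\varepsilon}$. The transported integrals are rational in $\varepsilon$. Together with $\varepsilon$, they make the polynomial Hamiltonian $\langle p,V_{\chi_\varepsilon}\rangle$ Liouville integrable on $T^*(\mathbb C^m\times\mathbb C)$. Its field is tame by the Morales–Ramis theorem. Its restriction to the invariant subspace where $\varepsilon$ and all momenta vanish is $V_{\chi_0}$. ∎

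When $e_1,e_2$ lie in one eigenspace of $I$, put $u=(e_1+ie_2)/\sqrt2$. The **standard degeneration** has $j=1$, and its $k(\varepsilon)$ sends $u\mapsto\varepsilon^{-1}u$, $\bar u\mapsto\varepsilon\bar u$ and fixes $e_3,\dots,e_n$.

Throughout, $\tau=\tanh t$, so $\dot\tau=1-\tau^2$ and $\ddot\tau=-2\tau\dot\tau$. Except in §3, our phase curves are parametrized by $\tau\in\mathbb C\setminus\{\pm1\}$.

**Lemma 2.** *Suppose a quotient of a subsystem of the variational equation of a tame field has the form*
$$\dot y=A(\tau)y+Cz,\qquad \dot z=\big(A(\tau)+\mu+\rho\tau\big)z,$$
*with $A$ affine in $\tau$ and constants $C\ne0$, $\mu\notin\mathbb R$, $\rho\in\mathbb R$. Then $\rho\in\mathbb Z_{\ge0}$.*

*Proof.* Multiplying the unknowns by $\exp(-\int A\,dt)$ changes monodromy operators only by scalars. So assume $A=0$ and $C=1$. The solutions are spanned by $(1,0)$ and
$$y=\int(1+\tau)^{\alpha-1}(1-\tau)^{\beta-1}d\tau,\qquad z=(1+\tau)^\alpha(1-\tau)^\beta,$$
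where $\alpha=(\mu-\rho)/2$ and $\beta=-(\mu+\rho)/2$ are nonreal.

On $(-1,1)$, let $y_-$ be the primitive equal to $(1+\tau)^\alpha$ times a function holomorphic at $-1$. Define $y_+$ similarly at $1$. Euler's integral and analytic continuation in $\alpha,\beta$ give
$$y_--y_+=2^{\alpha+\beta-1}\,\mathrm B(\alpha,\beta).$$
Since $\alpha+\beta=-\rho$, this is nonzero if $\rho\notin\mathbb Z_{\ge0}$.

The local monodromies at $-1$ and $1$ both fix $(1,0)$. Their other eigenvectors are $(y_-,z)$ and $(y_+,z)$, with eigenvalues $e^{2\pi i\alpha}$ and $e^{2\pi i\beta}$ of modulus different from 1. If $y_-\ne y_+$, no positive powers of them commute. ∎

We also need a fact about the three-dimensional symmetric top. Its proof uses a limiting form of the pendulum solutions in [19, 11].

**Lemma 3.** *Consider $\dot M=M\times\Omega+\Gamma\times\chi$, $\dot\Gamma=\Gamma\times\Omega$, with $\Omega=(M_1,M_2,cM_3)$ and $\chi=(\chi_1,0,\chi_3)$. Let the parameters be real, with $c\ne1$ and $\chi_1\ne0$. If the field is tame, then $\chi_3=0$ and $c\ge7/8$.*

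*Proof.* Put $k=-2/(\chi_1+i\chi_3)$. Along the solution $M=(0,-2i\tau,0)$, $\Gamma=k\dot\tau\,(1,0,i)$, the variations $m_1,m_3,g$ of $M_1,M_3,\Gamma_2$ satisfy
$$\dot m_1=-2i(c-1)\tau m_3+\chi_3g,\qquad \dot m_3=-\chi_1g,\qquad \dot g=k\dot\tau\,(im_1-cm_3).$$
At $\tau=1$ this system is Fuchsian, and its residue is nilpotent with nonzero square. The local monodromy, and each positive power of it, is therefore a single unipotent Jordan block. A matrix commuting with such a block has only one eigenvalue.

At $\tau=\infty$, use the coordinate $s=t-i\pi/2$ and the unknowns $(m_1,m_3,sg)$. The system is Fuchsian with residue
$$\begin{pmatrix}0&-2i(c-1)&\chi_3\\0&0&-\chi_1\\-ik&kc&1\end{pmatrix}.$$
The characteristic polynomial of this matrix is
$$(\lambda-2)\Big(\lambda^2+\lambda-\frac{2(c-1)\chi_1}{\chi_1+i\chi_3}\Big).$$
By tameness, the three monodromy eigenvalues $e^{2\pi i\lambda}$ have the same modulus. Hence all three roots are real. This forces $\chi_3=0$, and then $1+8(c-1)\ge0$. ∎

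**In §§3–6 we assume (b).**

## 3. Three distinct eigenvalues

**Proposition 4.** *In either model, if $I$ has at least three distinct eigenvalues, then $\chi=0$.*

*Proof.* As in the classical three-dimensional arguments, we use the separatrices of the Euler top. Let $W$ be spanned by three eigenvectors of $I$ with distinct eigenvalues. Identify $so(W)$ with $W$ by the vector product. The operator $J:M\mapsto\Omega$ on $W$ has three distinct positive eigenvalues. Let $j$ be the middle one, with unit eigenvector $f_2$.

There are two linearly independent unit vectors $f_1\perp f_2$ with $f_1\cdot Jf_1=j$. Choose either, and put $f_3=f_1\times f_2$. Then $Jf_1=jf_1+\sigma f_3$ with $\sigma\ne0$. Set
$$q=\operatorname{sech}t\,f_1+\tanh t\,f_2,\qquad w=\operatorname{sech}t\,f_2-\tanh t\,f_1,\qquad \theta=-j/\sigma.$$
The frame $(q,w,f_3)$ is orthonormal and positively oriented, with $\dot q=\operatorname{sech}t\,w$ and $\dot w=-\operatorname{sech}t\,q$. Consequently
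$$M=-q/\sigma,\qquad \Omega=\theta q-\operatorname{sech}t\,f_3,\qquad \Gamma=0$$
is a solution of the $n$-dimensional system. Its phase curve has coordinate $e^t\in\mathbb C\setminus\{0,\pm i\}$. The vector $U=e^{i\theta t}(w+if_3)$ satisfies
$$\dot U=U\times\Omega,\qquad M\times U=(i/\sigma)U.$$

Each of the following is a solution of the variational equation for $\delta\Gamma$. To each we attach a real vector $\xi\in W$.

- In (E), take $\delta\Gamma=U$, and let $\xi$ be the projection of $\chi$ to $W$.
- In (R), take $\delta\Gamma=U\in so(W)$, and let $\xi$ be the $so(W)$-block of $\chi$.
- In (R), take $\delta\Gamma=U\wedge e$ for a real $e\perp W$, and let $\xi$ be the projection of $\chi e$ to $W$.

Put $y=\langle M,\delta M\rangle$. Linearizing the equation for $\frac12\langle M,M\rangle$ gives, in all three cases,
$$\dot y=M\cdot(U\times\xi)=(i/\sigma)\,\xi\cdot U.$$
Monodromy thus acts on the span of $1$ and $y$. A loop $t\mapsto t+2\pi i$ acts by $y\mapsto e^{-2\pi\theta}y+\text{const}$, where $\theta$ is real and nonzero. A small loop about $t=i\pi/2$ acts by a translation. Positive powers of these maps commute only if the translation is trivial.

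So the residue of $\xi\cdot w$ at $i\pi/2$, which is $-\xi\cdot f_1-i\,\xi\cdot f_2$, vanishes. Since $\xi$ is real and both choices of $f_1$ are allowed, $\xi=0$.

Every eigenvector of $I$ lies in some such $W$. Hence every component of $\chi$ vanishes. ∎

The case $\chi=0$ is E1 or R1, and scalar $I$ gives E2 or R2. **In §§4–6, assume that $\chi\ne0$ and that $I$ has exactly two eigenvalues $a\ne b$.** All bases are real orthonormal eigenbases, with $Ie_j=I_je_j$.

## 4. Necessity for (E)

If $\chi$ lies in a one-dimensional eigenspace, we are in case E2. Otherwise, since $n\ge4$, it has a nonzero component in an eigenspace of dimension at least 2. Choose the basis so that
$$I_1=I_2=a,\qquad I_4=b,\qquad \chi=\chi_1e_1+\chi_4e_4,\qquad \chi_1\ne0.$$
The top in $\operatorname{span}(e_1,e_2,e_4)$ is an invariant subsystem. Lemma 3 gives
$$\chi_4=0,\qquad \frac{a+b}{2a}\ge\frac78.\tag{1}$$

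By the standard degeneration, $V_u$ is tame. Put $h=u\wedge\bar u$, so that $hu=u$ and $h\bar u=-\bar u$. Put also
$$\omega=-2\tau,\qquad \psi=2a\dot\omega,\qquad \Omega_0=e_{34},\qquad M_0=(I_3+b)\Omega_0.$$
Since $\dot\psi=\omega\psi$, the field $V_u$ has the solution
$$M=2a\omega h+M_0,\qquad \Omega=\omega h+\Omega_0,\qquad \Gamma=\psi\bar u.$$

On $\operatorname{span}(e_3,e_4)$, define the operators $D=(a+I)^{-1}$ and $B=2a\omega+M_0$. Variations $\delta M=u\wedge w$ and $\delta\Gamma=g$, with $w,g$ in this plane, form the subsystem
$$\dot w=(BD-\omega-\Omega_0)w+g,\qquad \dot g=-\Omega_0g+\psi Dw.$$
Replace $w$ by $Q=\psi w-Bg$. Using $\dot B=\psi$, we obtain
$$\dot g=(DB-\Omega_0)g+DQ,\qquad \dot Q=-\Omega_0Q.$$
Restrict to $Q=z(e_3+ie_4)$, so that $\dot z=-iz$. Let $\rho=4a/(a+b)$.

If $I_3=b$, restrict further to $g=y(e_3+ie_4)$. Then
$$\dot y=\Big(-\rho\tau+\frac{2ib}{a+b}-i\Big)y+\frac z{a+b}.$$

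If $I_3=a$, the $e_4$-row of $DM_0-\Omega_0$ vanishes. Then $y=g\cdot e_4$ satisfies
$$\dot y=-\rho\tau y+\frac{iz}{a+b}.$$

In both cases Lemma 2 shows that $\rho$ is an integer. By (1), $0<\rho\le16/7$, and $\rho\ne2$ because $a\ne b$. Thus $\rho=1$, so $b=3a$. This is E3.

## 5. Necessity for (R), n = 4

The elements
$$-\tfrac12(e_{23}\pm e_{14}),\qquad -\tfrac12(e_{31}\pm e_{24}),\qquad -\tfrac12(e_{12}\pm e_{34})$$
are the standard bases of two commuting copies of $(\mathbb R^3,\times)$ in $so(4)$. Changing the sign of $e_4$ exchanges the copies. Write $M=(x,y)$, $\Gamma=(\Gamma_+,\Gamma_-)$ and $\chi=(\chi_+,\chi_-)$. After rescaling $I$, system (R) becomes
$$\begin{aligned}\dot x&=x\times\Omega_++\Gamma_+\times\chi_+,&\dot\Gamma_+&=\Gamma_+\times\Omega_+,&\Omega_+&=Px+Qy,\\ \dot y&=y\times\Omega_-+\Gamma_-\times\chi_-,&\dot\Gamma_-&=\Gamma_-\times\Omega_-,&\Omega_-&=Py+Qx,\end{aligned}\tag{2}$$
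where $P=\operatorname{diag}(1,1,c)$ and $Q=\operatorname{diag}(\nu_0,\nu_0,\nu)$. There are two types.

- **Type (2,2):** $I=\operatorname{diag}(a,a,b,b)$. Here $c=\frac{(a+b)^2}{4ab}>1$, $\nu_0=0$ and $\nu=\frac{b^2-a^2}{4ab}$, so $\nu^2=c(c-1)$.
- **Type (3,1):** $I=\operatorname{diag}(a,a,a,b)$. Here $c=1$ and $\nu_0=\nu=\frac{b-a}{3a+b}\in(-\frac13,1)\setminus\{0\}$.

Put $E=(1,i,0)/\sqrt2$, $F=\bar E$ and $T=(0,0,i)$. Then
$$T\times E=E,\qquad T\times F=-F,\qquad F\times E=T.$$

**Lemma 5.** *Suppose (2) is tame for $\chi=(E,sE)$, where $s\in\mathbb C$. Then $s=0$. Moreover, $c=2$ in type (2,2), and $\nu=\frac12$ in type (3,1).*

*Proof.* Fix a nonreal constant $Y$, and define $X(t)$ by $cX+\nu Y=-2\tau$. Then $\ddot X=(cX+\nu Y)\dot X$, and
$$x=XT,\qquad y=YT,\qquad \Gamma_+=\dot XF,\qquad \Gamma_-=0$$
is a solution. Variations $\delta x=pE$, $\delta y=qE$, $\delta\Gamma_+=gT$, $\delta\Gamma_-=0$ form the subsystem
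$$\begin{aligned}\dot p&=X(p+\nu_0q)-(cX+\nu Y)p+g,\\ \dot q&=Y(q+\nu_0p)-(cY+\nu X)q,\\ \dot g&=\dot X(p+\nu_0q).\end{aligned}$$
Differentiation shows that $z=Xg-\dot Xp$ is constant.

In type (2,2) we get the quotient system $\dot g=Xg-z$, $\dot z=0$. Lemma 2 applies with $\mu=\nu Y/c$ and $\rho=2/c$. Since $c>1$, it gives $c=2$, and so $\nu=\pm\sqrt2$.

In type (3,1), put $\eta=Yg-\dot Xq$. Then
$$\dot\eta=(1-\nu)\dot X(Yp-Xq)=(1-\nu)(X\eta-Yz).$$
Lemma 2 applies with $\mu=\nu(1-\nu)Y$ and $\rho=2(1-\nu)\in(0,\frac83)\setminus\{2\}$. Hence $\nu=\frac12$.

Finally, consider the subsystem with $\delta x\in\mathbb CT$, $\delta\Gamma_+\in\mathbb CF$, $\delta y=wT$ and $\delta\Gamma_-=\zeta F$. It has the quotient
$$\dot w=s\zeta,\qquad \dot\zeta=(cY+\nu X)\zeta=\Big(\frac{c^2-\nu^2}{c}\,Y-\frac{2\nu}c\,\tau\Big)\zeta.$$
If $s\ne0$, Lemma 2 requires $-2\nu/c\in\mathbb Z_{\ge0}$. But this number is $\mp\sqrt2$ or $-1$. So $s=0$. ∎

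Now let $\chi$ be real. The standard degeneration acts on both copies by $E\mapsto\varepsilon^{-1}E$, $F\mapsto\varepsilon F$, $T\mapsto T$. It produces $\chi_0=(s_+E,s_-E)$, where $s_\pm=F\cdot\chi_\pm$. Thus $s_\pm=0$ exactly when $\chi_\pm$ lies on the third axis.

*Type (2,2).* If both $\chi_\pm$ lie on the third axis, we have R4. Otherwise we may assume $s_+\ne0$. By Lemma 5, $\chi_-$ lies on the third axis and $c=2$, that is, $b/a=3\pm2\sqrt2$. Rotate in the $(e_1,e_2)$-plane so that the second component of $\chi_+$ vanishes. Lemma 3, applied to the invariant subspace $y=\Gamma_-=0$, shows that its third component vanishes too. After exchanging the two eigenplanes if necessary, we have R5.

*Type (3,1).* Rotations of $\operatorname{span}(e_1,e_2,e_3)$ act simultaneously on both copies. We may therefore assume that $\chi_+\ne0$ and that no nonzero $\chi_\pm$ lies on the third axis. Lemma 5 gives $\chi_-=0$ and $\nu=\frac12$, that is, $b=5a$. After a further rotation, we have R6.

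## 6. Necessity for (R), n ≥ 5

**Lemma 6.** *If an eigenbasis satisfies $I_1=I_2$, $I_3=I_4$ and $\chi_{13}\ne0$, then*
$$\rho=\frac{4I_1I_3}{(I_1+I_3)(I_1+I_5)}$$
*is an integer.*

*Proof.* Put $v=(e_3+ie_4)/\sqrt2$. The coefficient of $u\wedge v$ in $\chi$ is
$$\tfrac12\big(\chi_{13}-\chi_{24}-i(\chi_{14}+\chi_{23})\big).$$
It is nonzero after possibly changing the sign of $e_4$. Let $k(\varepsilon)$ multiply $u,v$ by $\varepsilon^{-1}$, multiply $\bar u,\bar v$ by $\varepsilon$, and fix $e_5,\dots,e_n$. Lemma 1 with $j=2$ shows that $V_{u\wedge v}$ is tame.

Set $\ell=4I_1I_3/(I_1+I_3)$ and
$$X_1=2iI_1-\ell\tau,\quad X_2=-2iI_3-\ell\tau,\quad \omega_1=\frac{X_1}{2I_1},\quad \omega_2=\frac{X_2}{2I_3},\quad \psi=-\ell\dot\tau.$$
Then $\dot X_1=\dot X_2=\psi$ and $\dot\psi=(\omega_1+\omega_2)\psi$. Since $[\bar u\wedge\bar v,\,u\wedge v]=u\wedge\bar u+v\wedge\bar v$, we have the solution
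$$M=X_1\,u\wedge\bar u+X_2\,v\wedge\bar v,\qquad \Gamma=\psi\,\bar u\wedge\bar v.$$

Let $D=1/(I_1+I_5)$. Variations $\delta M=w\,u\wedge e_5$ and $\delta\Gamma=g\,\bar v\wedge e_5$ form the subsystem
$$\dot w=(DX_1-\omega_1)w-g,\qquad \dot g=\omega_2g-\psi Dw.$$
With $z=\psi w+X_1g$, it becomes
$$\dot g=(\omega_2+DX_1)g-Dz,\qquad \dot z=\omega_2z.$$
Lemma 2 applies with $\mu=-2iI_1D$ and $\rho=\ell D$. ∎

The lemma has two consequences.

1. *If both eigenspaces have dimension at least 2, then $\chi$ is block diagonal.* Otherwise choose a basis with $\chi_{13}\ne0$, with $e_3,e_4,e_5$ in an eigenspace of dimension at least 3, and with $e_1,e_2$ in the other. Then $\rho=4ab/(a+b)^2\in(0,1)$.

2. *The diagonal block of $\chi$ on an eigenspace of dimension at least 4 vanishes.* Otherwise choose $e_1,\dots,e_4$ in that eigenspace, of eigenvalue $a$, with $\chi_{13}\ne0$. Choose $e_5$ in the other. Then $\rho=2a/(a+b)\in(0,2)\setminus\{1\}$.

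Suppose we are not in case R3. Then one of the following holds, in a basis with $I_1=I_2=I_3=a$ and $I_4=b$.

- One eigenspace is the line $\mathbb Re_4$, and $\chi=re_{14}$ with $r\ne0$.
- The matrix $\chi$ is block diagonal, and has a nonzero block $re_{13}$ on the three-dimensional eigenspace $\operatorname{span}(e_1,e_2,e_3)$.

The standard degeneration gives a nonzero multiple of $u\wedge e_4$ or of $u\wedge e_3$, respectively. For the degenerate field, the top in $\operatorname{span}(e_1,\dots,e_4)$ is an invariant subsystem of type (3,1). In the notation of §5,
$$u\wedge e_4=-(E,-E),\qquad u\wedge e_3=-i(E,E).$$
Both contradict Lemma 5. This proves (b) ⇒ (c).

## 7. Integrability of the four-dimensional cases

Up to constant factors, the bracket in (2) is that of $e(3)^*\times e(3)^*$, and the Hamiltonian is
$$H_0=\tfrac12x\cdot Px+\tfrac12y\cdot Py+x\cdot Qy+\chi_+\cdot\Gamma_++\chi_-\cdot\Gamma_-.$$
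We need four commuting integrals. Put
$$H_+=\tfrac12(x_1^2+x_2^2)+\chi_+\cdot\Gamma_+,\qquad H_-=\tfrac12(y_1^2+y_2^2)+\chi_-\cdot\Gamma_-.$$

**R4.** The functions $x_3,y_3,H_+,H_-$ commute, and $H_0$ is a polynomial in them.

**R5.** Here $c=2$, the vector $\chi_-$ lies on the third axis, and we may write $\chi_+=(s,0,0)$. The functions $y_3$ and $H_-$ commute with each other, with all functions of $(x,\Gamma_+)$, and hence with $H_0$.

Write $\sigma=\nu y_3$, $z=x_1+ix_2$, $\Gamma_+=(\gamma_1,\gamma_2,\gamma_3)$ and $G=\gamma_1+i\gamma_2$. On the real phase space,
$$\dot z=-i(x_3+\sigma)z+is\gamma_3,\qquad \dot x_3=-s\gamma_2,$$
$$\dot G=-i(2x_3+\sigma)G+i\gamma_3z,\qquad \dot\gamma_3=\gamma_1x_2-\gamma_2x_1.$$
It follows that
$$\frac d{dt}|z^2-2sG|^2=-4s\sigma\operatorname{Im}(\bar Gz^2),\qquad \frac d{dt}\big[(x_3+\sigma)|z|^2-2sx_1\gamma_3\big]=-s\operatorname{Im}(\bar Gz^2).$$
Therefore $H_0,y_3,H_-$ and
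$$K_5=|z^2-2sG|^2-4\sigma\big[(x_3+\sigma)|z|^2-2sx_1\gamma_3\big]$$
commute. The function $K_5$ is the integral of the Kowalevski gyrostat [18, 10, 16], with the gyrostatic momentum supplied by the second top.

**R6.** Here $\chi_-=0$, and
$$\dot x=\tfrac12x\times y+\Gamma_+\times\chi_+,\qquad \dot y=\tfrac12y\times x,\qquad \dot\Gamma_+=\Gamma_+\times(x+\tfrac12y).$$
For $w=x\times y$ we obtain
$$\frac d{dt}|w|^2=2(w\cdot\chi_+)(y\cdot\Gamma_+)-2(w\cdot\Gamma_+)(y\cdot\chi_+),$$
$$\frac d{dt}(y\cdot\Gamma_+)=\tfrac12w\cdot\Gamma_+,\qquad \frac d{dt}(y\cdot\chi_+)=-\tfrac12w\cdot\chi_+.$$
Hence
$$K_6=|x\times y|^2+4(y\cdot\Gamma_+)(y\cdot\chi_+)$$
is an integral. The function $|y|^2$ commutes with all functions of $(x,y,\Gamma_+)$. The function $\chi_+\cdot(x+y)$ generates simultaneous rotation about $\chi_+$, which preserves $H_0$ and $K_6$. So these four functions commute. The form of $K_6$ was suggested by the Lax matrix for two interacting spherical tops [17].

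**Independence.** The $\Gamma$-components of the Hamiltonian field of $f$ are proportional to $(\Gamma_+\times\partial_xf,\ \Gamma_-\times\partial_yf)$. It suffices that the four gradients in $(x,y)$ at $\Gamma=0$, together with some vectors $(g_+,0)$ and $(0,g_-)$, span $\mathbb R^6$. The fields are then independent at $\Gamma_\pm=\varepsilon g_\pm$ for small $\varepsilon\ne0$.

For R4 and R5, take $x=e_1+e_3$, $y=e_1$ and $g_\pm=e_2$. For R6 with $\chi_+\ne0$, take $x=e_1$ and $y=e_2$. The gradients then span $(e_1,0)$, $(0,e_2)$, $(e_2,e_1)$ and $(e_3,e_3)$, and we take $g_+=e_3$, $g_-=e_1$. The case $\chi=0$ is covered next.

## 8. Integrability of the infinite families

Completeness is known for most of these families [2, 4, 7, 15]. We give one argument that covers all of them, including E3. It is modelled on the standard proofs that orbital varieties and global nilpotent cones are isotropic.

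### 8.1. The integrals

Outside E1 and R1, assume $\chi\ne0$. Let $\mathfrak k$ be the Lie algebra of the group of rotations fixing $I$ and $\chi$. Its momentum map $N$ is the orthogonal projection of $M$ to $\mathfrak k$. Fix a real regular element $C\in\mathfrak k$. In E3 we have $\mathfrak k=so(p-1)\oplus so(n-p)$, and we write $N=N_1\oplus N_2$.

For R1–R3, with $b=a$ in R2, put
$$L(\lambda)=\lambda(a+b)\chi+M+\lambda^{-1}\Gamma.$$
For (E), put
$$L(\lambda)=\begin{pmatrix}M&Y(\lambda)\\Y(\lambda)^T&M'\end{pmatrix},$$
with the following blocks.

- In E1 and E2, $Y=-\lambda(a+b)\chi+\lambda^{-1}\Gamma$ and $M'=0$.
- In E3, $Y=-4a\lambda\iota+\lambda^{-1}\Gamma\chi^T$ and $M'=-\iota^TM\iota$. Here $\iota:\mathbb R^p\to\mathbb R^n$ is the inclusion, and $\chi$ is regarded as a vector in $\mathbb R^p$.

In E1 and R1 the terms containing $\chi$ are absent.

Let $\mathcal F$ consist of all coefficients of the characteristic polynomials of $L(\lambda)$ and $N+\lambda C$. When $\chi=0$, also include those of $M+\lambda I^2$.

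We use three standard involutivity results.

- The coefficients for $N+\lambda C$ commute [13].
- The coefficients for $M+\lambda I^2$ commute with each other and with the free Hamiltonian [12, 13].
- Let $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$ be a symmetric decomposition of a semisimple Lie algebra, and let $A\in\mathfrak g_1$. The invariant polynomials of $\lambda A+l+\lambda^{-1}s$ commute as functions of $(l,s)\in(\mathfrak g_0\ltimes\mathfrak g_1)^*$ [17].

Apply the last result to $so(n)\oplus so(n)$, $so(n,1)$ and $so(n,p)$.

In E3 one further step is needed. With $M'$ independent of $M$, the spectral invariants commute with the momentum $J=\iota^TM\iota+M'$ of the diagonal $SO(p)$. At a point with $J=0$, subtract linear functions of $J$ from two such invariants so that their $M'$-derivatives vanish there. This changes neither their bracket at that point nor their restrictions to $J=0$. Hence the restrictions commute for $so(n)\ltimes\operatorname{Mat}_{n\times p}$. We then pull them back by the Poisson map $(M,\Gamma)\mapsto(M,\Gamma\chi^T)$.

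The spectral invariants of $L$ and of $M+\lambda I^2$ are $\mathfrak k$-invariant, so they commute with all functions of $N$. When $\chi=0$, those of $L$ are $SO(n)$-invariant and commute with all functions of $M$. Thus $\mathcal F$ is commutative.

When $\chi\ne0$, the $\lambda^0$-coefficient of $-\frac14\operatorname{tr}L^2$ equals $(a+b)H$, or $4aH$ in E3, plus an invariant quadratic form in $N$. So in every case $\mathcal F$ consists of first integrals.

### 8.2. An isotropy lemma

Let $\mathbb K\supset\mathbb C$ be an algebraically closed field with two commuting $\mathbb C$-derivations $\delta_1,\delta_2$. Extend them to algebraic functions and formal series in $\lambda$ by $\delta_j\lambda=0$.

Suppose both derivations kill the eigenvalues of a matrix $L$. By the Jordan normal form, $\delta_jL=[\xi_j,L]$ for some matrices $\xi_j$. These equations are linear, so the $\xi_j$ can be chosen over any differential field containing the entries of $L$. Define
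$$\kappa(L)=\operatorname{tr}\big(L[\xi_1,\xi_2]\big)=\operatorname{tr}(\xi_1\,\delta_2L)=-\operatorname{tr}(\xi_2\,\delta_1L).$$
The last two expressions show that $\kappa(L)$ does not depend on the choices. It is additive over diagonal blocks, is homogeneous of degree one under constant scalars, and is unchanged by adding a constant scalar matrix.

Under conjugation by $g$, the matrix $\xi_j$ becomes $g(\xi_j+g^{-1}\delta_jg)g^{-1}$. This gives
$$\kappa(gBg^{-1})=\kappa(B)-\Theta(B,g),\tag{3}$$
where
$$\Theta(B,g)=\delta_1\operatorname{tr}(Bg^{-1}\delta_2g)-\delta_2\operatorname{tr}(Bg^{-1}\delta_1g).$$
For a diagonalizable complex matrix $S$, let $\operatorname{pr}_S$ denote the block diagonal part with respect to the eigenspaces of $S$.

**Lemma 7.** *Let $L=\lambda A+l+\lambda^{-1}kSk^{-1}$, where $A,S$ are diagonalizable complex matrices and $l,k$ have entries in $\mathbb K$. Suppose the characteristic polynomial of $L$ has coefficients in $\mathbb C[\lambda^{\pm1}]$. Put $\tilde l=k^{-1}lk$. Then $\operatorname{pr}_Al$ and $\operatorname{pr}_S\tilde l$ have eigenvalues in $\mathbb C$, and*
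$$\Theta(\tilde l,k)=\kappa(\operatorname{pr}_S\tilde l)-\kappa(\operatorname{pr}_Al).\tag{4}$$
*In particular, if $S=0$, then $\kappa(l)=\kappa(\operatorname{pr}_Al)$.*

*Proof.* **Step 1: $\kappa$ vanishes on upper triangular matrices.** If $B$ and $b$ are upper triangular and $B$ has constant diagonal, then $\Theta(B,b)=0$. Write $B=gJg^{-1}$ with $J$ a constant Jordan matrix. Take a Bruhat decomposition $g=b_1wb_2$, with $b_1,b_2$ upper triangular and $w$ a permutation matrix. By (3),
$$\kappa(B)=\kappa(b_1^{-1}Bb_1)=\kappa(b_2Jb_2^{-1})=\kappa(J)=0.$$

**Step 2: regularity.** Suppose a matrix $B$ and its constant eigenvalues are defined over a discrete valuation ring $R$ stable under both derivations. Then $B=gUg^{-1}$ with $g\in GL(R)$ and $U$ upper triangular. By (3) and Step 1,
$$\kappa(B)=-\Theta(U,g)\in R.$$
For $R=\mathbb K[[\lambda^{1/r}]]$, this formula also gives $\kappa(B)|_{\lambda=0}=\kappa(B(0))$.

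Let $\Lambda$ be the integral closure of $\mathbb C[\lambda^{\pm1}]$ in the splitting field of the characteristic polynomial of $L$. Then $\mathbb K\otimes_{\mathbb C}\Lambda$ is the coordinate ring of a smooth irreducible affine curve over $\mathbb K$. Its local rings are stable under the derivations, so $\kappa(L)$ belongs to all of them. Thus $\kappa(L)\in\mathbb K(\lambda)$ is integral over $\mathbb K[\lambda^{\pm1}]$, and is therefore a Laurent polynomial.

**Step 3: expansion.** Consider a series $B=S+\lambda l_1+O(\lambda^2)$ over $\mathbb K[[\lambda]]$, with eigenvalues in $\mathbb C[[\lambda^{1/r}]]$. Formal block diagonalization gives $B=gB'g^{-1}$, where $g=1+O(\lambda)$ and
$$B'=S+\lambda\operatorname{pr}_Sl_1+O(\lambda^2)$$
commutes with $S$. Since $S$ is constant and the derivations commute, $\Theta(B',g)=O(\lambda^2)$. Working block by block, $\kappa(B')=\lambda\,\kappa\big((B'-S)/\lambda\big)$. The eigenvalues of $(B'-S)/\lambda$ again lie in $\mathbb C[[\lambda^{1/r}]]$. So those of $\operatorname{pr}_Sl_1$ lie in $\mathbb C$, and Step 2 gives
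$$\kappa(B)=\lambda\,\kappa(\operatorname{pr}_Sl_1)+O(\lambda^2).$$

**Step 4: comparison.** Compute the $\lambda^0$-coefficient of the Laurent polynomial $\kappa(L)$ in two ways. At infinity, Step 3 applied to $L/\lambda$ gives $\kappa(\operatorname{pr}_Al)$. At zero, (3) and Step 3 applied to $\lambda k^{-1}Lk$ give $\kappa(\operatorname{pr}_S\tilde l)-\Theta(\tilde l,k)$. This proves (4). ∎

### 8.3. Completeness

Let $\mathcal O$ be the complex coadjoint orbit through a real point $(M_0,\gamma)$ with $\gamma\ne0$. Let $Z$ be an irreducible component of a level set of $\mathcal F$ in $\mathcal O$. We show that $Z$ is isotropic.

Take $\mathbb K=\overline{\mathbb C(Z)}$, and let $\delta_1,\delta_2$ be any two coordinate derivations for a transcendence basis. The generic point of $Z$ has the form
$$(M,\Gamma)=(g\tilde Mg^{-1},\ g\cdot\gamma),\qquad g\in SO(n,\mathbb K),$$
where $\tilde M=M_0+\gamma\wedge v$ in (E) and $\tilde M=M_0+[\gamma,v]$ in (R), for some $v$ over $\mathbb K$.

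The pullback of the orbit's symplectic form to the semidirect product group is $\pm d\langle\tilde M,g^{-1}dg\rangle$. Indeed, the left-invariant one-form defined by $(M_0,\gamma)$ differs from $\langle\tilde M,g^{-1}dg\rangle$ by an exact form. So we must prove that $\Theta(\tilde M,g)=0$.

First, Lemma 7 applied to $N+\lambda C$ gives $\kappa(N)=\kappa(\operatorname{pr}_CN)$. The matrix $\operatorname{pr}_CN$ lies in the Cartan subalgebra of $\mathfrak k$ containing $C$, so it is diagonal in a fixed complex basis. Hence $\kappa(N)=0$. In E3 the same argument applies to each block, and gives $\kappa(N_1)=\kappa(N_2)=0$. If $\chi=0$, Lemma 7 applied to $M+\lambda I^2$ gives $\kappa(M)=\kappa(N)=0$.

Now apply Lemma 7 to $L(\lambda)$. Take $k=g$ in (R) and $k=\operatorname{diag}(g,\mathbf 1)$ in (E). Let $S$ be the $\lambda^{-1}$-coefficient of $L$ at $\Gamma=\gamma$. The matrices $A$ and $S$ are real symmetric or real skew-symmetric, hence diagonalizable. Also $\Theta(\tilde l,k)=\Theta(\tilde M,g)$. Up to zero blocks, the projections in (4) are as follows.

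| Cases | $\operatorname{pr}_S\tilde l$ | $\operatorname{pr}_Al$ |
|---|---|---|
| E1, R1 | constant | $M$ |
| E2, R2, R3 | constant | $N$ |
| E3 | constant $\oplus\,(-N_1)$ | $N_2$ |

In (R) this follows from $\operatorname{pr}_\gamma[\gamma,v]=0$ and, for R2 and R3, from the fact that $\mathfrak k$ is the centralizer of $\chi$.

In (E), the nonzero eigenvalues of $S$ are simple and contribute zero blocks, because $\tilde l$ is skew-symmetric. The kernel of $S$ is $\gamma^\perp$, together with $\chi^\perp\subset\mathbb R^p$ in E3. The block of $\tilde M$ on $\gamma^\perp$ equals that of $M_0$. In E2 the same description applies to $A$, with kernel $\chi^\perp$. In E3 the two nonzero eigenspaces of $A$ are $\{(\iota w,\pm w)\}$. On each of them the block of $l$ is $\frac12(\iota^TM\iota+M')=0$, and on the kernel it is $N_2$.

Every entry in the table has $\kappa=0$. By (4), $Z$ is isotropic.

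Finally, choose a generic real point, at which the Poisson rank is $2d$ and the span $\mathcal D$ of the Hamiltonian fields of $\mathcal F$ has maximal dimension. Near this point, the level set in its leaf is smooth, and its tangent space is the symplectic orthogonal $\mathcal D^\perp$. Both $\mathcal D$ and $\mathcal D^\perp$ are isotropic, so $\dim\mathcal D=d$. This proves (c) ⇒ (a) and completes the proof of the Theorem. ∎

**Remark.** Kowalevski's test of single-valued solutions does not give this classification. Consider R5 with $\chi_-=0$ and $\chi_+=(s,0,0)\ne0$. In the notation of §5, it has the solution
$$x=-\tau T,\qquad y=0,\qquad \Gamma_+=-\frac{\sqrt2}{s}\,\dot\tau F,\qquad \Gamma_-=(\cosh t)^{-\sqrt2}F.$$
This solution is infinitely branched, although the system is Liouville integrable with polynomial integrals.

## References

1. M. Ayoul, N. T. Zung, Galoisian obstructions to non-Hamiltonian integrability, *C. R. Math.* 348 (2010); arXiv:0901.4586.
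2. A. V. Belyaev, On the motion of a multidimensional body with a fixed point in a gravitational field, *Mat. Sb.* 114 (1981).
3. O. I. Bogoyavlenskij, Extended integrability and bi-Hamiltonian systems, *Comm. Math. Phys.* 196 (1998).
4. A. V. Bolsinov, Compatible Poisson brackets on Lie algebras and completeness of families of functions in involution, *Izv. Akad. Nauk SSSR Ser. Mat.* 55 (1991).
5. V. Dragović, B. Gajić, An L–A pair for the Hess–Apel'rot system and a new integrable case for the Euler–Poisson equations on so(4)×so(4), *Proc. Roy. Soc. Edinburgh A* 131 (2001).
6. V. Dragović, B. Gajić, The Lagrange bitop on so(4)×so(4) and geometry of the Prym varieties, *Amer. J. Math.* 126 (2004); arXiv:math-ph/0201036.
7. V. Dragović, B. Gajić, B. Jovanović, Singular Manakov flows and geodesic flows on homogeneous spaces of SO(n), *Transform. Groups* 14 (2009); arXiv:0901.2444.
8. V. Dragović, B. Gajić, B. Jovanović, Heavy rigid body with a gyroscope in ℝⁿ, arXiv:2601.03965 (2026).
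9. É. Husson, Recherche des intégrales algébriques dans le mouvement d'un solide pesant autour d'un point fixe, *Ann. Fac. Sci. Toulouse* 8 (1906).
10. I. V. Komarov, A generalization of the Kovalevskaya top, *Phys. Lett. A* 123 (1987).
11. A. J. Maciejewski, M. Przybylska, Differential Galois approach to the non-integrability of the heavy top problem, *Ann. Fac. Sci. Toulouse* 14 (2005); arXiv:math/0404367.
12. S. V. Manakov, Note on the integration of Euler's equations of the dynamics of an n-dimensional rigid body, *Funct. Anal. Appl.* 10 (1976).
13. A. S. Mishchenko, A. T. Fomenko, Euler equations on finite-dimensional Lie groups, *Math. USSR Izv.* 12 (1978).
14. J. J. Morales-Ruiz, J.-P. Ramis, Galoisian obstructions to integrability of Hamiltonian systems, *Methods Appl. Anal.* 8 (2001).
15. T. Ratiu, Euler–Poisson equations on Lie algebras and the N-dimensional heavy rigid body, *Amer. J. Math.* 104 (1982).
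16. A. G. Reyman, M. A. Semenov-Tian-Shansky, Lax representation with a spectral parameter for the Kowalewski top and its generalizations, *Lett. Math. Phys.* 14 (1987).
17. A. G. Reyman, M. A. Semenov-Tian-Shansky, Group-theoretical methods in the theory of finite-dimensional integrable systems, in *Dynamical Systems VII*, Springer, 1994.
18. H. M. Yehia, New integrable cases in the dynamics of rigid bodies, *Mech. Res. Commun.* 13 (1986).
19. S. L. Ziglin, Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics I, II, *Funct. Anal. Appl.* 16 (1982), 17 (1983).
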